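\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{times}
\usepackage{mathtools,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\CRT}{\mathcal{T}_\infty}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ind}{\mathbf{1}}
\DeclareMathOperator{\Gr}{Gr}

\title[Scaling limit of distance-hereditary graphs]{Scaling limit of distance-hereditary graphs\\ through Cayley's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brownian Continuum Random Tree, distance-hereditary graphs, split decomposition, trees with prescribed degrees}
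\subjclass[2020]{60C05, 05C80}

\begin{document}

\begin{abstract}
Bassino, Bouvel, F\'eray, Gerin and Pierrot showed that uniform distance-hereditary graphs, $2$-connected distance-hereditary graphs and $3$-leaf power graphs converge, after rescaling, to the Brownian CRT in the Gromov--Prohorov sense. We give a short elementary proof. Each graph is cut into pieces, arranged in a tree whose distances differ from those of the graph by at most $2$. Given the pieces, this tree is uniform with prescribed degrees, and its limit follows from Cayley's formula.
\end{abstract}

\maketitle

\section{Introduction}

This article gives a simpler proof of the main theorem of Bassino, Bouvel, F\'eray, Gerin and Pierrot \cite{BBFGP}, which identifies the Brownian continuum random tree (CRT) as the scaling limit of three families of random graphs. We first recall what these families are.

\subsection{Distance-hereditary graphs and two subclasses}
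A connected graph is \emph{distance-hereditary} (DH) if each of its connected induced subgraphs is isometrically embedded in it. It is \emph{$2$-connected} if it has no cut-vertex. It is a \emph{$3$-leaf power graph} if its vertices are the leaves of some tree, two of them being adjacent exactly when their distance in that tree is at most $3$. As in \cite{BBFGP}, all graphs in these families are connected and labeled.

DH graphs have a canonical description by trees, the \emph{split decomposition} of Cunningham \cite{Cunningham}. We use it in the form given by Gioan and Paul \cite{GioanPaul}, which Chauve, Fusy and Lumbroso \cite{CFL} translated into generating series.

\subsection{The result}
We index the three families by $d$, $2c$ and $3\ell$. Let $(\CRT,d_\infty,\mu_\infty)$ be the Brownian CRT with its mass measure. It is normalized as in \cite{BBFGP}: the distance between two independent $\mu_\infty$-distributed points has the Rayleigh density $xe^{-x^2/2}$.

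\begin{theorem}[\cite{BBFGP}]\label{th:main}
Let $f\in\{d,2c,3\ell\}$, let $\bm G_f^{(n)}$ be uniform among the graphs of the family $f$ on $[n]=\{1,\dots,n\}$, and let $\mu_n$ be the uniform probability measure on $[n]$. Then
\[
\Big([n],\frac{c_f}{\sqrt n}\,d_{\bm G_f^{(n)}},\mu_n\Big)\xrightarrow[n\to\infty]{(d)}(\CRT,d_\infty,\mu_\infty)
\]
for the Gromov--Prohorov topology, where the constants $c_f>0$ are given by
\begin{align*}
c_d^2&=2\sqrt3\,(2+\sqrt3)^2\Big(2\log\tfrac{1+\sqrt3}{2}+3-2\sqrt3\Big), & c_d&\approx2.776,\\
c_{2c}^2&=\frac{(4q-2)(2q^2-2q-1)}{q(3-2q)^2}\quad\text{with } q>1,\ 4q=5+2\log q, & c_{2c}&\approx5.305,\\
c_{3\ell}^2&=(1+e)\log(1+e^{-1}), & c_{3\ell}&\approx1.079.
\end{align*}
\end{theorem}

\begin{remark}
The arXiv version of \cite{BBFGP} displays the reciprocal values $0.3602$, $0.1885$ and $0.9266$, each written as $\sqrt2/\gamma$ for an explicit $\gamma$. This is a slip in the last step. The limiting density found in \cite[Section 5.3]{BBFGP} for a distance divided by $\sqrt n$ is proportional to $se^{-\gamma^2s^2/4}$, so the factor leading to the Rayleigh law is $\gamma/\sqrt2$. This is our $c_f$.
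\end{remark}

The case $f=d$ was obtained earlier, for the Gromov--Hausdorff topology, as part of the theorem of Panagiotou, Stufler and Weller on subcritical block-stable classes \cite{PSW}. The other two families are not block-stable.

\subsection{Proof strategy}
The proof in \cite{BBFGP} counts split decomposition trees with marked leaves, keeping track of graph distances. It solves a system for nine bivariate series and sums over the types of all branching points. The asymptotics then come from the Drmota--Lalley--Woods theorem, singularity analysis and an extension of the semi-large powers theorem, and the limit is recognized through identities checked by computer algebra.

We avoid these steps by changing the tree. The argument has three parts.
\begin{enumerate}
\item We cut the split decomposition tree into \emph{pieces}. The tree $T$ formed by the pieces reproduces every graph distance up to an additive error of $2$. Moreover, any piece other than the root piece can be glued at any cut, so there are no types to follow along $T$.
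\item We condition on the set of pieces. Their sizes and degrees obey a law of large numbers, and $T$ becomes a uniform tree with prescribed degrees.
\item Cayley's formula gives the probability that $T$ contains a given subtree. With a birthday estimate, this yields the marginals of the CRT.
\end{enumerate}
No complex analysis, computer algebra or earlier scaling limit theorem is needed. We quote five results. Three of them are also the starting point of \cite{BBFGP}: the criterion for Gromov--Prohorov convergence, Aldous' description of the CRT, and the split decomposition theorem. The other two are Cayley's formula and the local limit theorem for i.i.d.\ sums.

Several ideas come from earlier work. Our cuts are suggested by the formula of \cite[Section 3.2]{BBFGP} expressing distances through ``jumps'', although we do not use that formula. Approximating a DH graph by a tree with additive error $2$ goes back to Prisner \cite{Prisner}, and our pieces are a variant of the layering partition of Brandst\"adt, Chepoi and Dragan \cite{BCD}. Conditioning on degrees to reach the CRT is a method of Broutin and Marckert \cite{BM}. Far more general limit theorems than the one in part (3) are known, see Blanc-Renaudie \cite{BR}; we give a direct proof of the case we need. It follows Aldous \cite{Aldous} in computing the law of a spanned subtree, and the link with the birthday problem is familiar from Camarri and Pitman \cite{CP}. What we add is the observation that one tree has both the right metric and a conditionally uniform law.

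\begin{remark}
Another route, discussed in the introduction of \cite{BBFGP}, is to view the split decomposition tree as a multitype branching tree conditioned on its number of leaves. Addario-Berry, Beltran, Stufler and Th\'evenin \cite{ABST} have since proved a general limit theorem for such trees. They also reduce to a mixture of trees with prescribed degrees. They then apply \cite{BM} and compare the original tree with a stretched version of the reduced one. For our graphs, one would still have to compare graph distances with tree distances. Here both comparisons are replaced by the deterministic Lemma~\ref{lem:distances}.
\end{remark}

\subsection{Outline of the paper}
We treat unconstrained DH graphs first, isolating the four properties that the probabilistic argument uses.
\begin{itemize}
\item Section~\ref{sec:toolbox} states the general tools.
\item Section~\ref{sec:combi} lists the four properties and proves them for DH graphs.
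\item Sections~\ref{sec:kit} and~\ref{sec:kpoint} show that they imply convergence to the CRT.
\item Sections~\ref{sec:2c} and~\ref{sec:3l} verify them for the two subclasses.
\end{itemize}

\section{Toolbox: the Brownian CRT and two classical formulas}\label{sec:toolbox}

\subsection{Gromov--Prohorov convergence to the CRT}
Given a random complete separable metric space with a probability measure, sample $k$ points from this measure, independently given the space. Their mutual distances form the \emph{$k$-point distance matrix}.

\begin{theorem}[{\cite[Theorem 5]{GPW}, \cite[Corollary 2.8]{Lohr}}]\label{th:GP}
Random metric measure spaces $\bm X_n$ converge in distribution to $\bm X$ for the Gromov--Prohorov topology if and only if, for each $k\ge1$, the $k$-point distance matrix of $\bm X_n$ converges in distribution to that of $\bm X$.
\end{theorem}

A \emph{$k$-proper tree} is a nonplane tree with leaves numbered $0,\dots,k$ and unlabeled internal vertices of degree $3$. It has $k-1$ internal vertices and $2k-1$ edges. Let $\Omega_k$ be the set of pairs $(t,x)$, where $t$ is a $k$-proper tree and $x=(x_e)$ assigns positive lengths to its edges. We give $\Omega_k$ the counting measure in $t$ and the Lebesgue measure in $x$.

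\begin{theorem}[{\cite[Lemma 21 and Corollary 22]{Aldous}}]\label{th:CRT}
The function
\[
g(t,x)=s\,e^{-s^2/2},\qquad s=\sum_e x_e,
\]
is a probability density on $\Omega_k$. Under this density, the matrix of distances between the leaves $1,\dots,k$ has the law of the $k$-point distance matrix of $\CRT$.
\end{theorem}
The leaf $0$ corresponds to the root of $\CRT$.

\subsection{Cayley's formula and the local limit theorem}
Let $N\ge1$ and let $\delta_0,\dots,\delta_N$ be nonnegative integers with sum $N$. The number of trees on $\{0,\dots,N\}$, rooted at $0$, in which each vertex $v$ has $\delta_v$ children is
\begin{equation}\label{eq:Cayley}
\frac{\delta_0\,(N-1)!}{\delta_0!\,\delta_1!\cdots\delta_N!}.
\end{equation}
This is Cayley's formula for trees with vertex degrees $\delta_0,\delta_1+1,\dots,\delta_N+1$.

We use the local limit theorem in the following form.

\begin{theorem}[{see \cite[Section 22]{BhRao}}]\label{th:LLT}
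Let $S_N$ be a sum of $N$ i.i.d.\ square-integrable vectors in $\mathbb Z^2$, whose common law has a support with differences generating $\mathbb Z^2$. If $y_N\in\mathbb Z^2$ and $y_N-\EE[S_N]$ is bounded, then $N\,\PP(S_N=y_N)$ has a positive limit.
\end{theorem}

\section{Combinatorial analysis of distance-hereditary graphs}\label{sec:combi}

From now on, graphs have vertex set $\{0,\dots,n\}$ with $n\ge2$. This shift of the size does not affect Theorem~\ref{th:main}.

\subsection{Trees of pieces}
For each family we will specify two labeled combinatorial classes, the \emph{ordinary pieces} and the \emph{root pieces}. A piece carries $m$ positive integer labels and has a \emph{degree} $\delta\ge0$; we call $m$ its \emph{size}. Ordinary pieces have $m\ge1$. A root piece also carries the label $0$, which does not count in its size. Let $\phi_{m,\delta}$ and $\psi_{m,\delta}$ be the numbers of ordinary and root pieces of degree $\delta$ on a given set of $m$ positive labels, and put
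\[
\Phi(z,w)=\sum_{m,\delta}\phi_{m,\delta}\frac{z^m}{m!}\frac{w^\delta}{\delta!},\qquad
\Psi(z,w)=\sum_{m,\delta}\psi_{m,\delta}\frac{z^m}{m!}\frac{w^\delta}{\delta!}.
\]

\begin{definition}
A \emph{kit} is a set consisting of one root piece and $N\ge0$ ordinary pieces, whose label sets partition $\{0,\dots,n\}$ and whose degrees sum to $N$. An \emph{assembly} is a kit together with a tree $T$ on its pieces, rooted at the root piece, in which a piece of degree $\delta$ has $\delta$ children.
\end{definition}

We write $P(x)$ for the piece carrying the label $x$. Subscripts on series denote partial derivatives.

\begin{definition}\label{def:encoding}
A family of connected graphs has a \emph{tree encoding with constant $c>0$} if pieces can be specified so that the following hold.
\begin{itemize}
\item[(E1)] For $n\ge2$, there is an injection from the graphs of the family on $\{0,\dots,n\}$ to the assemblies, whose image contains every assembly with $N\ge2$.
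\item[(E2)] If $T$ is the tree associated with $G$, then $|d_G(x,y)-d_T(P(x),P(y))|\le2$ for all $x,y$.
\item[(E3)] The numbers $\phi_{1,0}$, $\phi_{2,0}$, $\phi_{2,1}$ and $\psi_{2,1}$ are positive.
\item[(E4)] There are $\rho,\theta>0$ such that $\Phi$ and $\Psi$ converge in a neighborhood of $(\rho,\theta)$ and, at this point,
\[
\Phi=\theta,\qquad\Phi_w=1,\qquad\rho\,\Phi_z\Phi_{ww}=c^2.
\]
\end{itemize}
\end{definition}

The rest of this section proves the following statement.

\begin{proposition}\label{prop:d}
DH graphs have a tree encoding with constant $c_d$.
\end{proposition}

\subsection{Clique-star trees and their pieces}\label{ssec:pieces}
A \emph{clique-star tree} $\tau$ is a nonplane tree with labeled leaves, whose internal vertices, called \emph{nodes}, have degree at least $3$. Each node is declared to be a \emph{clique} or a \emph{star}. At a star, one incident edge is declared \emph{central} and the others are \emph{peripheral}. The tree is \emph{reduced} if no edge joins two cliques, and no edge joining two stars is central at one end and peripheral at the other.

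Two distinct edges at a node are \emph{linked} if the node is a clique, or if it is a star and one of the two is its central edge. A path is \emph{open} if any two consecutive edges on it are linked. The graph $\Gr(\tau)$ has the leaves of $\tau$ as vertices, and two leaves are adjacent when the path between them is open.

\begin{theorem}[{\cite{Cunningham}, \cite[Theorem 2.9 and Section 3.1]{GioanPaul}}]\label{th:split}
For $n\ge2$, the map $\Gr$ is a bijection from reduced clique-star trees with leaves $0,\dots,n$ to DH graphs on $\{0,\dots,n\}$.
\end{theorem}

For an edge $e$ at a node $v$, let $A(v,e)$ be the set of leaves reached from $v$ by an open path starting with $e$. At every node, each edge is linked to some other edge, so an open path can always be continued until it meets a leaf. Hence
\begin{equation}\label{eq:A}
\begin{gathered}
A(v,e)\neq\emptyset,\text{ and if $e,e'$ are linked at $v$,}\\
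\text{every vertex of $A(v,e)$ is adjacent to every vertex of $A(v,e')$.}
\end{gathered}
\end{equation}

Root $\tau$ at the leaf $0$, drawn at the top. A node has type $K$ if it is a clique, type $C$ if it is a star whose upward edge is central, and type $X$ if it is a star whose upward edge is peripheral. We \emph{cut every downward peripheral edge at every node of type $X$}. Equivalently,
\begin{equation}\label{eq:cut}
\text{a downward edge at a node is cut if and only if it is not linked to the upward edge.}
\end{equation}
The resulting components are the pieces, and the cut edges make them into a tree $T$. The upper half of each cut edge stays in the upper piece as a \emph{bud}. The degree of a piece is its number $\delta$ of buds. We number these buds $1,\dots,\delta$, in increasing order of the least labels of the pieces hanging from them.

The tree $\tau$ is reduced exactly when no uncut edge joins two nodes of the same type and no cut edge has a node of type $C$ at its lower end. So consider the rooted trees, with labeled leaves and numbered buds, in which
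\begin{itemize}
\item a node of type $K$ or $C$ has at least two children and no bud;
\item a node of type $X$ has one child and a nonempty set of buds;
\item no node has the same type as its parent.
\end{itemize}
A single leaf is allowed, and every such tree has at least one leaf. An ordinary piece is such a tree whose top is not of type $C$. A root piece is any such tree, with the leaf $0$ added above it.

Given any assembly of these pieces, sort the children of each piece by their least labels and glue them to its buds $1,\dots,\delta$ in this order. This produces a reduced clique-star tree, and gluing is inverse to cutting. By Theorem~\ref{th:split}, DH graphs are in bijection with assemblies, which proves (E1).

For (E3), take a single leaf, a node $K$ with two leaves, and a node $X$ with one bud whose child is a node $K$ with two leaves. The last tree also gives a root piece.

\begin{example}
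The tree of the cycle $0,1,3,2$ consists of two stars sharing their central edge, one with leaves $0,3$ and the other with leaves $1,2$. They have types $X$ and $C$ respectively. Only the edge leading to $3$ is cut, and the pieces carry the labels $\{0,1,2\}$ and $\{3\}$.
\end{example}

\subsection{Distances through the tree of pieces}
The next lemma gives (E2).

\begin{lemma}\label{lem:distances}
For all vertices $x,y$ of $G=\Gr(\tau)$,
\[
d_T(P(x),P(y))\le d_G(x,y)\le d_T(P(x),P(y))+2.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:cut}, a cut edge on an open path must hang from the highest vertex of that path. Two cut edges hanging from the same node are not linked. So an open path contains at most one cut edge, and adjacent vertices of $G$ lie in equal or adjacent pieces. This proves the lower bound.

Let an ordinary piece $P$ hang from the node $v$ by the cut edge $e$, and let $e'$ be the central edge of $v$, which is downward and uncut. By \eqref{eq:cut}, $A(v,e)$ is the label set of $P$, and $A(v,e')$ lies in the parent of $P$. By \eqref{eq:A}, the vertices of $P$ have a common neighbor in the parent piece. Also by \eqref{eq:cut}, the vertex $0$ is adjacent to all other vertices of the root piece. In particular, two vertices of the same piece are always within distance $2$.

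We can therefore walk from $x$ and from $y$ to the closest common ancestor of $P(x)$ and $P(y)$, using one edge of $G$ per edge of $T$, and join the two endpoints in at most two steps.
\end{proof}

\subsection{Generating series of the pieces}\label{ssec:series}
It remains to check (E4). Let $K$, $C$ and $X$ be the series of the trees listed in Section~\ref{ssec:pieces}, according to the type of the top node. They are exponential in both $z$ (leaves) and $w$ (buds). Writing $\exp_{\ge2}(y)=e^y-1-y$, we get a version with buds of the specification of \cite{CFL}:
\begin{equation}\label{eq:spec}
\begin{gathered}
K=\exp_{\ge2}(z+C+X),\qquad C=\exp_{\ge2}(z+K+X),\\
X=(z+K+C)(e^w-1).
\end{gathered}
\end{equation}
Moreover $\Phi=z+K+X$ and $\Psi=\Phi+C$. Exchanging the types $K$ and $C$ shows that $K=C=\exp_{\ge2}(\Phi)$. Thus $\Psi=e^\Phi-1$ and
\begin{equation}\label{eq:R}
\Phi=R(z,w,\Phi),\qquad\text{where } R(z,w,y)=ze^w+(2e^w-1)(e^y-1-y).
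\end{equation}

We look for a point $(\rho,\theta,\theta)$ at which
\begin{equation}\label{eq:critical}
R=\theta\qquad\text{and}\qquad R_w+R_y=1.
\end{equation}
Put $q=e^\theta$, so that $R_y=(2q-1)(q-1)$. Since $R_w=R+e^y-1-y$, the first equation gives $R_w=q-1$, and the second becomes $2q(q-1)=1$. So \eqref{eq:critical} holds for
\[
q=\frac{1+\sqrt3}2,\qquad \rho=2\log q+3-2\sqrt3\approx0.1597.
\]
At this point, $R_w=1-R_y=q(3-2q)>0$.

Next we check convergence. The series $R$ has nonnegative coefficients, and $\Phi$ is the coefficientwise increasing limit of the iterates $y_0=0$, $y_{j+1}=R(z,w,y_j)$. Hence, for positive numbers $z,w,y$, the inequality $R(z,w,y)\le y$ implies $\Phi(z,w)\le y$. Since $R_y<1$, we have $R(\rho,\theta,y)<y$ for some $y$ slightly larger than $\theta$, and this persists for $(z,w)$ near $(\rho,\theta)$. So $\Phi$ and $\Psi$ converge near $(\rho,\theta)$. Furthermore, $\Phi(\rho,\theta)$ is a fixed point of $R(\rho,\theta,\cdot)$ in $[0,\theta]$. This convex function has slope less than $1$ on $[0,\theta]$, so $\Phi(\rho,\theta)=\theta$.

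Finally we differentiate \eqref{eq:R} at $(\rho,\theta)$. We get $\Phi_w=R_w/(1-R_y)=1$. Using $R_{ww}=R_w$, $R_{wy}=2q(q-1)$ and $R_{yy}=q(2q-1)$, we also get
\begin{equation}\label{eq:derivatives}
\Phi_z=\frac{R_z}{q(3-2q)},\qquad
\Phi_{ww}=\frac{R_{ww}+2R_{wy}+R_{yy}}{q(3-2q)}=\frac{4q-2}{3-2q}.
\end{equation}
Here $R_z=q$, so $\rho\,\Phi_z\Phi_{ww}=2\sqrt3\,\rho/(2-\sqrt3)^2=c_d^2$. This proves Proposition~\ref{prop:d}.\qed

\section{The kit of a uniform random graph}\label{sec:kit}

In this section and the next, we fix a family having a tree encoding with constant $c$. We let $\bm G_n$ be uniform among its graphs on $\{0,\dots,n\}$.

Let $(\zeta_i,\xi_i)_{i\ge0}$ be independent random pairs, with probability generating function
\[
\frac{\Psi(\rho z,\theta w)}{\Psi(\rho,\theta)}\quad\text{for } i=0,\qquad\qquad
\frac{\Phi(\rho z,\theta w)}{\theta}\quad\text{for } i\ge1.
\]
By (E4), they have moments of all orders and $\EE[\xi_1]=1$. We set
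\[
\lambda=\EE[\zeta_1]=\frac{\rho\,\Phi_z(\rho,\theta)}\theta,\qquad
\sigma^2=\EE[\xi_1(\xi_1-1)]=\theta\,\Phi_{ww}(\rho,\theta),
\]
so that $c=\sigma\sqrt\lambda$.

\begin{definition}
A kit whose pieces have sizes and degrees $(m_i,\delta_i)_{0\le i\le N}$ is \emph{regular} if
\[
|n-\lambda N|\le n^{3/4},\qquad
\Big|\sum_i\delta_i(\delta_i-1)-\sigma^2N\Big|\le n^{3/4},\qquad
\max_i\,(m_i+\delta_i)\le n^{1/5}.
\]
\end{definition}

\begin{proposition}\label{prop:regular}
The kit of $\bm G_n$ is regular with probability $1-O(1/n)$.
\end{proposition}

\begin{proof}
Give the root piece the index $0$. Index the ordinary pieces by $1,\dots,N$ in all possible ways, each with weight $1/N!$. Fix $(m_i,\delta_i)_{0\le i\le N}$ with $\sum m_i=n$ and $\sum\delta_i=N\ge1$. By \eqref{eq:Cayley}, the assemblies with these sizes and degrees have total weight
\[
\frac1{N!}\cdot\frac{n!}{\prod_i m_i!}\cdot\psi_{m_0,\delta_0}\prod_{i=1}^N\phi_{m_i,\delta_i}\cdot\frac{\delta_0\,(N-1)!}{\prod_i\delta_i!}.
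\]
With $W_n=n!\,\rho^{-n}\Psi(\rho,\theta)$, this equals
\begin{equation}\label{eq:weight}
W_n\,\frac{\delta_0}{N}\ \PP\big((\zeta_i,\xi_i)=(m_i,\delta_i)\text{ for }0\le i\le N\big).
\end{equation}
Formula \eqref{eq:weight} also holds for $N=0$ if we read $\delta_0/N$ as $1$.

We first bound the number of graphs from below. By (E1), it suffices to count the assemblies with $N=\lfloor n/\lambda\rfloor$ and $(m_0,\delta_0)=(2,1)$. For these, the sum $\sum_{i=1}^N(\zeta_i,\xi_i)$ must equal $(n-2,N-1)$, which is within $O(1)$ of its mean. By (E3) and Theorem~\ref{th:LLT}, this has probability of order $1/n$. So for large $n$ the number of graphs is at least a positive constant times $W_n/n^2$.

We now count the assemblies with an irregular kit. Fix $N\le n$. Since $\delta_0/N\le1$, their number is at most $W_n$ times the probability that
\[
\Big|\sum_{i=0}^N\zeta_i-\lambda N\Big|>n^{3/4}
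\quad\text{or}\quad
\Big|\sum_{i=0}^N\xi_i(\xi_i-1)-\sigma^2N\Big|>n^{3/4}
\quad\text{or}\quad
\max_{i\le N}\,(\zeta_i+\xi_i)>n^{1/5}.
\]
Apart from the terms $i=0$, the first two expressions are sums of at most $n$ centered i.i.d.\ variables, so their $16$th moments are $O(n^8)$. By Markov's inequality, the first two events have probability $O(n^{-4})$, uniformly in $N$. So does the third, by a union bound and the finiteness of $25$th moments. Summing over $N\le n$, we find $O(W_n/n^3)$ assemblies with an irregular kit, and the result follows.
\end{proof}

\section{$k$-point distances and spanned subtrees}\label{sec:kpoint}

\subsection{A birthday estimate}

\begin{lemma}\label{lem:birthday}
Let $U_1,U_2,\dots$ be i.i.d.\ with law $(p_v)$ on a finite set. Put $p^*=\max_vp_v$ and $\beta=\sum_vp_v^2$. If $Mp^*\le1/2$, then
\[
\PP(U_1,\dots,U_M\text{ are distinct})\ge\prod_{j=1}^{M-1}\Big(1-\frac{j\beta}{1-Mp^*}\Big).
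\]
\end{lemma}

\begin{proof}
Let $b_j$ be the probability that $U_1,\dots,U_j$ are distinct, with $b_0=1$. For $1\le j<M$ we have $b_j\ge(1-Mp^*)\,b_{j-1}$. By symmetry,
\[
b_j-b_{j+1}=j\,\PP(U_1,\dots,U_j\text{ are distinct and }U_{j+1}=U_j)\le j\beta\,b_{j-1}\le\frac{j\beta}{1-Mp^*}\,b_j.
\]
The claim follows by induction, all factors being nonnegative since $\beta\le p^*$.
\end{proof}

\subsection{Trees with prescribed degrees}
In the next statement, all data except $k$ and $\sigma$ vary along a sequence on which $N\to\infty$.

\begin{proposition}\label{prop:tree}
Let $\delta_0\ge1$ and $\delta_1,\dots,\delta_N\ge0$ be integers with sum $N$, such that
\[
\Delta:=\max_v\delta_v=o(N^{1/4})\qquad\text{and}\qquad\frac1N\sum_v\delta_v(\delta_v-1)\to\sigma^2\in(0,\infty).
\]
Let $\bm T$ be uniform among the trees counted by \eqref{eq:Cayley}, and let $v_1,\dots,v_k$ be any distinct elements of $\{1,\dots,N\}$. Then $\big(\frac{\sigma}{\sqrt N}\,d_{\bm T}(v_i,v_j)\big)_{1\le i,j\le k}$ converges in distribution to the $k$-point distance matrix of $\CRT$.
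\end{proposition}

\begin{proof}
Put $v_0=0$ and call $v_0,\dots,v_k$ \emph{marked}. Fix $(t,x)\in\Omega_k$ and set
\[
s=\sum_ex_e,\qquad a_e=\big\lceil x_e\sqrt N/\sigma\big\rceil,\qquad L=\sum_ea_e\sim\frac{s\sqrt N}{\sigma}.
\]
Let $t^a$ be obtained from $t$ by replacing each edge $e$ with a path of $a_e$ edges. It has $k+1$ leaves, $k-1$ vertices of degree $3$, and $M=L+1-2k$ vertices of degree $2$. Let $p(t,a)$ be the probability that the subtree of $\bm T$ spanned by the marked vertices is isomorphic to $t^a$, with $v_i$ corresponding to the leaf $i$. We will only need a lower bound on $p(t,a)$.

\medskip
\emph{An exact formula.} Build a tree $S$ from $t^a$ by writing $v_i$ on the leaf $i$, and distinct unmarked elements of $\{0,\dots,N\}$ on the other vertices: $u_1,\dots,u_M$ on those of degree $2$ and $w_1,\dots,w_{k-1}$ on those of degree $3$. Different choices give different trees $S$, because an automorphism of a tree fixing all leaves is trivial. Thus $p(t,a)=\sum_S\PP(S\subset\bm T)$.

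Let $\kappa_v$ be the number of children of $v$ in $S$, rooted at $0$. We may assume that $\kappa_v\le\delta_v$ for all $v\in S$, as otherwise $S\not\subset\bm T$. Put
\[
r=\sum_{v\in S}(\delta_v-\kappa_v)\ \ge\ \sum_{j=1}^M(\delta_{u_j}-1).
\]
In a tree containing $S$, contract $S$ to a root with $r$ children. This leaves $N-L$ other vertices, and $N-L\ge1$ for large $N$. To undo the contraction, one distributes the $r$ children among the vertices of $S$. By \eqref{eq:Cayley}, the number of trees containing $S$ is therefore
\[
\frac{r\,(N-L-1)!}{r!\,\prod_{v\notin S}\delta_v!}\cdot\frac{r!}{\prod_{v\in S}(\delta_v-\kappa_v)!}.
\]
Dividing by \eqref{eq:Cayley}, and using $\kappa_0=1$, gives
\begin{equation}\label{eq:contain}
\PP(S\subset\bm T)=\frac{r}{(N-1)\cdots(N-L)}\ \prod_{j=1}^M\delta_{u_j}\ \prod_{i=1}^{k-1}\delta_{w_i}(\delta_{w_i}-1).
\end{equation}
For the trees $S$ that we discarded, one of the two products vanishes.

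\medskip
\emph{Summation over $S$.} In \eqref{eq:contain}, we replace $r$ by its lower bound and sum over the $w_i$ one at a time. Each of them must avoid at most $L$ values, so it contributes a factor of at least
\[
\sum_v\delta_v(\delta_v-1)-L\Delta^2=(\sigma^2+o(1))N.
\]
To sum over the $u_j$, take i.i.d.\ variables $U_1,\dots,U_M$ with law $p_v=\delta_v/N$. Let $D$ be the event that they are distinct and unmarked, and let $Y=\sum_j(\delta_{U_j}-1)\ge0$. Since $M+k-1=L-k$, we obtain
\begin{equation}\label{eq:lower}
p(t,a)\ge(1+o(1))\,\frac{\sigma^{2k-2}}{N^k}\cdot\frac{N^L}{(N-1)\cdots(N-L)}\cdot\EE[Y\Ind_D].
\end{equation}
We use three estimates.
\begin{itemize}
\item The middle factor is $\prod_{j=1}^L(1-j/N)^{-1}$, which tends to $\exp\big(\frac{s^2}{2\sigma^2}\big)$.
\item We have $\EE[Y]\sim M\sigma^2\sim\sigma s\sqrt N$ and $\operatorname{Var}(Y)\le M\Delta^2=o(N)$. Hence $Y/\sqrt N\to\sigma s$ in probability.
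\item We have $Mp^*=M\Delta/N\to0$ and $\beta\sim(1+\sigma^2)/N$. The probability that some $U_j$ is marked is at most $(k+1)Mp^*$. So Lemma~\ref{lem:birthday} gives $\liminf\PP(D)\ge\exp\big(-\frac{(1+\sigma^2)s^2}{2\sigma^2}\big)$.
\end{itemize}
Define $g_N(t,x)=(\sqrt N/\sigma)^{2k-1}p(t,a)$. Inserting the three estimates in \eqref{eq:lower} yields
\[
\liminf g_N(t,x)\ge s\,e^{-s^2/2}=g(t,x).
\]

\medskip
\emph{Conclusion.} Each value of $a$ corresponds to a cube of volume $(\sigma/\sqrt N)^{2k-1}$, so $\int g_N=\sum_{t,a}p(t,a)\le1=\int g$. Therefore, as in Scheff\'e's lemma,
\[
\int_{\Omega_k}|g-g_N|\le2\int_{\Omega_k}(g-g_N)_+\longrightarrow0
\]
by dominated convergence. Thus the spanned subtree has the form $t^a$ with probability tending to $1$, and the corresponding pair $(t,\sigma a/\sqrt N)$ converges in distribution to the law with density $g$. Theorem~\ref{th:CRT} completes the proof.
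\end{proof}

\subsection{Gromov--Prohorov convergence of the graphs}

\begin{proposition}\label{prop:general}
If a family has a tree encoding with constant $c$, then $\bm G_n$, with the metric $\frac c{\sqrt n}d_{\bm G_n}$ and the uniform measure, converges in distribution to $(\CRT,d_\infty,\mu_\infty)$ for the Gromov--Prohorov topology.
\end{proposition}

\begin{proof}
Let $V_1,\dots,V_k$ be i.i.d.\ uniform in $\{0,\dots,n\}$ and independent of $\bm G_n$. By Proposition~\ref{prop:regular}, the kit is regular with probability tending to $1$. In that case each piece carries at most $n^{1/5}+1$ labels, so $P(V_1),\dots,P(V_k)$ are distinct ordinary pieces with probability $1-O(n^{-4/5})$.

Condition on any values of the kit and of $V_1,\dots,V_k$ having these two properties. Then $N\sim n/\lambda$. For large $n$, (E1) shows that the tree of pieces $\bm T$ is uniform among the trees with the degrees of the kit. Regularity gives the hypotheses of Proposition~\ref{prop:tree}, and $\sigma/\sqrt N\sim c/\sqrt n$. By (E2), the matrix
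\[
\Big(\frac c{\sqrt n}\,d_{\bm G_n}(V_i,V_j)\Big)_{i,j}=\Big(\frac c{\sqrt n}\,d_{\bm T}\big(P(V_i),P(V_j)\big)\Big)_{i,j}+O(n^{-1/2})
\]
therefore converges in conditional distribution to the $k$-point distance matrix of $\CRT$. This holds along every sequence of such conditionings, hence uniformly over them. So it holds without conditioning, and Theorem~\ref{th:GP} applies.
\end{proof}

Together with Proposition~\ref{prop:d}, this proves Theorem~\ref{th:main} for $f=d$.

\section{The case of $2$-connected DH graphs}\label{sec:2c}

We first locate the cut-vertices. The characterization is that of \cite[Section 6.1]{BBFGP}; we include a proof.

\begin{lemma}\label{lem:cutvertex}
A vertex $x$ is a cut-vertex of $G=\Gr(\tau)$ if and only if the edge of $\tau$ at the leaf $x$ is the central edge of a star.
\end{lemma}

\begin{proof}
Let $e$ be this edge and $v$ its other end. If $e$ is central at $v$, no two of the other edges at $v$ are linked. Then no edge of $G-x$ joins different components of $\tau-v$. As $v$ has degree at least $3$, the graph $G-x$ is disconnected.

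Otherwise, the edges $e'\ne e$ at $v$, of which there are at least two, form a connected graph for the relation of being linked. By \eqref{eq:A}, the union of the sets $A(v,e')$ induces a connected subgraph of $G-x$. This union contains every neighbor of $x$. Since $G$ is connected, so is $G-x$.
\end{proof}

\begin{proposition}\label{prop:2c}
The $2$-connected DH graphs have a tree encoding with constant $c_{2c}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cutvertex}, a DH graph is $2$-connected exactly when its pieces obey two more rules: the child of a node of type $X$ is not a leaf, and the node next to $0$ in the root piece is not of type $C$. These rules concern each piece separately, so (E1) holds with the restricted pieces. Lemma~\ref{lem:distances} gives (E2), and the examples used for (E3) obey both rules.

In \eqref{eq:spec}, the last equation becomes $X=(K+C)(e^w-1)$. We now have $\Psi=\Phi$, and \eqref{eq:R} holds with
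\[
R(z,w,y)=z+(2e^w-1)(e^y-1-y).
\]
At $(\rho,\theta,\theta)$, with $q=e^\theta$, we have $R_w=2q(q-1-\theta)$ and $R_y=(2q-1)(q-1)$. So \eqref{eq:critical} reads
\[
4q=5+2\log q,\qquad\rho=2q^2-2q-1.
\]
The function $4q-2\log q$ increases for $q\ge1$ and crosses $5$ between $1.4$ and $1.5$. Hence there is a unique solution $q>1$, and it satisfies $\rho>0$ and $1-R_y=q(3-2q)>0$. The convergence argument of Section~\ref{ssec:series} and the formulas \eqref{eq:derivatives} apply unchanged. This time $R_z=1$, so
\[
\rho\,\Phi_z\Phi_{ww}=\frac{\rho\,(4q-2)}{q(3-2q)^2}=c_{2c}^2.\qedhere
\]
\end{proof}

\section{The case of $3$-leaf power graphs}\label{sec:3l}

Here the split decomposition is not needed. We use the known description of these graphs as trees whose vertices are replaced by cliques \cite{BL,DGHN}, and recall its proof along the way.

\begin{proposition}\label{prop:3l}
The $3$-leaf power graphs have a tree encoding with constant $c_{3\ell}$.
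\end{proposition}

\begin{proof}
Let a piece be just a set of labels together with a degree. Then
\[
\Phi=(e^z-1)e^w,\qquad\Psi=e^{z+w},
\]
and an assembly is a partition of $\{0,\dots,n\}$ with a tree $T$ on its parts. Associate with it the graph in which two distinct labels are adjacent when their parts are equal or adjacent in $T$.

Attaching each label as a leaf to its part shows that this is a $3$-leaf power graph. Conversely, in a tree with at least three leaves, two leaves are within distance $3$ exactly when their neighbors are equal or adjacent. Group the leaves according to their neighbors. These neighbors induce a forest, which is a tree when the $3$-leaf power is connected. So every graph of the family comes from an assembly.

If $N\le1$, the graph is complete, and we encode it by the assembly with $N=0$. If $N\ge2$, distinct vertices of $T$ have distinct closed neighborhoods. The graph is then not complete, and the parts are its classes of vertices with equal closed neighborhoods, so it determines the assembly. This proves (E1).

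Distances between vertices in different parts are those of $T$, and each part is a clique, which gives (E2). Property (E3) is clear. For (E4), take $\theta=1$ and $\rho=\log(1+e^{-1})$. At this point $\Phi=\Phi_w=\Phi_{ww}=1$ and $\Phi_z=1+e$.
\end{proof}

By Proposition~\ref{prop:general}, Propositions~\ref{prop:2c} and~\ref{prop:3l} give the two remaining cases of Theorem~\ref{th:main}.

\end{document}
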